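# Regularity and maximal amplitude of complex KdV rogue waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tau functions with complex parameters give solutions of the KdV hierarchy with very high peaks, some of which are in fact poles. We find a necessary and sufficient condition for a complex $n$-soliton, over a zero or nonzero vacuum, to stay bounded under all flows. It is one $n\times n$ linear matrix inequality, which for localized waves is the positivity of a Pick matrix. For Miura images of real focusing mKdV solutions, multi-soliton or finite-gap, we then prove a sharp amplitude bound. We also determine exactly when the maximal KdV amplitude is the square of the maximal mKdV amplitude.

## 1. Introduction

Recently, Adans, França, Gomes, Lobo and Zimerman [1] used the gauge-Miura correspondence [2] to express KdV solutions through mKdV tau functions, and plotted complex examples that look like rogue waves. Their construction does not say which of these waves are free of poles, or how high they can grow.

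Complex KdV solutions can blow up [3], as has been worked out for one soliton and for special two-solitons [4–6]. Regular examples come from particular reductions or parameter choices [6–9], and already the two-soliton with complex wave numbers was left open in [6]. Maximal amplitudes are known for the focusing mKdV field, for solitons [10] and, by recent work of Wright, for finite-gap solutions [11]; see [12] for the nonlinear Schrödinger equation. These bounds do not control the KdV field, which also contains the derivative of the mKdV field.

In this paper we classify the solutions of [1] that are bounded under the hierarchy, for any number of components. We then prove a sharp inequality between the focusing mKdV field and its derivative, which contains Wright's bound and controls the KdV amplitude. As applications, we compute the exact heights of the breathers of [1] and show that its four-soliton rogue waves have infinitely many real poles.

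## 2. KdV and mKdV tau functions

### 2.1. Flows and orbits

The Miura maps $\mathcal J^\pm=\mathcal V^2\pm\mathcal V_x$ send solutions of $4\mathcal V_t-\mathcal V_{xxx}+6\mathcal V^2\mathcal V_x=0$ to solutions of $4\mathcal J_t-\mathcal J_{xxx}+6\mathcal J\mathcal J_x=0$, and likewise for the higher flows. Define

$$
\tau(w)=\sum_{I\subset\{1,\dots,n\}}\ \prod_{j\in I}w_j\prod_{j<k\in I}A_{jk}=\det\big(1+\Gamma(w)\big),\qquad \Gamma_{jk}(w)=\frac{2\kappa_jw_j}{\kappa_j+\kappa_k},
\tag{1}
$$

where $A_{jk}=(\kappa_j-\kappa_k)^2/(\kappa_j+\kappa_k)^2$. The solutions of [1] over a vacuum $\mathcal V_0$ are

$$
\mathcal V=\mathcal V_0+\partial_x\log\frac{\tau(w^-)}{\tau(w^+)},\qquad
\mathcal J^\pm=\mathcal V_0^2-2\partial_x^2\log\tau(w^\pm),\qquad
w_j^\pm=\frac{\mathcal V_0\pm\kappa_j}{2\kappa_j}\rho_j .
\tag{2}
$$

Here $\rho_j\propto\exp\big(2\sum_N\Omega_N(\kappa_j)t_N\big)$, with $N$ odd, $t_1=x$ and $t_3=t$. We take $\mathcal V_0^2$ real. The dispersion relation $\Omega_N$ is then a real odd polynomial of degree $N$, e.g., $\Omega_1=\kappa$ and $\Omega_3=\kappa^3-\frac32\mathcal V_0^2\kappa$.

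The $\kappa_j^2$ are distinct and nonzero. The change $\kappa_j\to-\kappa_j$, $w_j\to1/w_j$, $w_k\to A_{jk}w_k$ ($k\neq j$) only divides $\tau$ by $w_j$. We may therefore assume $-\pi/2<\arg\kappa_j\le\pi/2$.

Fix either sign in (2) and write $w_j=c_je_j$, where $c_j\ne0$ is the value at zero times. As the times vary, $e_j=e^{g(\kappa_j)}$ with $g$ an arbitrary real odd polynomial. By interpolation at the points $\kappa_j^2$, the $e_j$ are constrained only as follows.

| Type | Wave number | Range of $e_j$ |
|---|---|---|
| soliton | $\kappa_j>0$; we set $j^*=j$ | $e_j>0$ |
| breather | $\kappa_{j^*}=\bar\kappa_j$ for some $j^*\ne j$ | $e_{j^*}=\bar e_j\neq0$ |
| positon | $\kappa_j$ imaginary | $\lvert e_j\rvert=1$ |
| unpaired | any other $\kappa_j$ | $e_j\ne0$ |

The resulting set of $w$ is the *orbit* $\mathcal O$. For the KdV equation alone, it describes all initial positions and internal phases of the components. If $n\le2$ and no wave number is unpaired, the $(x,t)$ plane already covers $\mathcal O$.

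### 2.2. Wave functions

We use the standard polynomial form of the wave functions (see [13]). Let $d(z)=\prod_k(z+\kappa_k)$. The relation $\sum_ka_k/(z+\kappa_k)=p(z)/d(z)$ identifies vectors $a\in\mathbb C^n$ with polynomials $p$ of degree less than $n$, and

$$
a_j=\frac{p(-\kappa_j)}{d'(-\kappa_j)},\qquad \big(\Gamma(w)a\big)_j=2\kappa_jw_j\frac{p(\kappa_j)}{d(\kappa_j)} .
\tag{3}
$$

Thus $\tau(w)=0$ exactly when a nonzero polynomial of degree less than $n$ solves

$$
p(-\kappa_j)=-\epsilon_jw_j\,p(\kappa_j),\qquad \epsilon_j=\prod_{k\ne j}\frac{\kappa_k-\kappa_j}{\kappa_k+\kappa_j},\qquad j=1,\dots,n .
\tag{4}
$$

If $\tau\ne0$, eq. (4) has a unique monic solution $p=z^n+p_1z^{n-1}+\cdots$. Indeed, writing $p/d=1+\sum_k a_k/(z+\kappa_k)$ turns it into $\big((1+\Gamma)a\big)_j=-2\kappa_jw_j$. The symmetrized form of $\Gamma$ has the rank-one $x$-derivative $\sqrt{2\kappa_jw_j}\sqrt{2\kappa_kw_k}$, so $\sum_ka_k=-\partial_x\log\tau$. Hence the monic polynomials $p^\pm$ belonging to $w^\pm$ obey $\mathcal V=\mathcal V_0+p_1^+-p_1^-$.

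The functions $\psi^\pm=e^{zx}p^\pm(z)$ satisfy

$$
(\partial_x\mp\mathcal V)\psi^\pm=(z\mp\mathcal V_0)\psi^\mp .
\tag{5}
$$

To see this, note that (4) is an $x$-independent linear relation between $\psi^\pm(\kappa_j)$ and $\psi^\pm(-\kappa_j)$. By (2), both sides of (5) obey that relation. Their difference is $e^{zx}$ times a polynomial of degree less than $n$, so it vanishes.

## 3. Bounded KdV solutions in terms of a Hermitian form

### 3.1. The general criterion

For $a\in\mathbb C^n$ put $b=\Gamma(c)a$ and

$$
\Phi_j(a)=\bar a_{j^*}b_j\quad\text{(solitons, breathers)},\qquad \Phi_j(a)=|a_j|^2-|b_j|^2\quad\text{(positons)}.
$$

Call $r\in\mathbb C^n$ *admissible* if $\operatorname{Re}r_j\ge0$ for solitons, $r_{j^*}=-\bar r_j$ for breathers, and $r_j$ is real for positons.

**Result 1.** *For $\mathcal J=\mathcal V_0^2-2\partial_x^2\log\tau$, the following are equivalent.*

*(i) $\mathcal J$ is bounded on the part of $\mathcal O$ where it is defined.*

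*(ii) $\tau$ has no zero on the closure $\overline{\mathcal O}\subset\mathbb C^n$.*

*(iii) No wave number is unpaired, and there is an admissible $r$ such that*

$$
\Pi(a)=\operatorname{Re}\sum_jr_j\Phi_j(a)>0\qquad\text{for all }a\ne0 .
\tag{6}
$$

The Hermitian form $\Pi$ is real-linear in $r$, so (6) is a linear matrix inequality. The separation argument below is in the spirit of the multiplier tests for rank-one uncertainty in control theory [14].

Let $T$ be the closed convex cone of vectors $\Phi$ with $\Phi_j\in(-\infty,0]$ for solitons, $\Phi_{j^*}=\bar\Phi_j$ for breathers, and $\Phi_j=0$ for positons. Admissible vectors $r$ give exactly the real-linear functionals that are nonpositive on $T$.

*(i) implies (ii).* Suppose $\tau(w)=0$ with $w\in\overline{\mathcal O}$. The entire function $x\mapsto\tau(w_je^{2\kappa_jx})$ is not identically zero: the $\kappa_j$ lie in an open half-plane, so it tends to $1$ along a complex ray. Therefore $\mathcal J$ has a double pole at $x=0$. Small real $x\neq0$ give points of $\overline{\mathcal O}$ where $\mathcal J$ is continuous and arbitrarily large, which contradicts (i).

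*(ii) implies (iii).* Suppose $\kappa_u$ is unpaired. Set $w_j=0$ for all other components except the positons. Then $\tau=\tau_0+w_u\tau_1$, where $\tau_0$ and $\tau_1$ are trigonometric polynomials in the positon phases. Since $\tau_1$ has mean $1$, it is nonzero somewhere. There $w_u=-\tau_0/\tau_1$ gives a zero on $\overline{\mathcal O}$. So no wave number is unpaired.

With $a$ and $p$ related as in (3), put

$$
q(z)=p(z)\,\overline{p(-\bar z)} .
$$

For a soliton or breather, $\Phi_j$ is a constant multiple of $q(\kappa_j)$. For a positon it is a fixed linear combination of $q(\kappa_j)$ and $q(-\kappa_j)$. Thus *$\Phi$ is a linear function of $q$*. Moreover, $q$ ranges over all polynomials of degree at most $2n-2$ that are nonnegative on the imaginary axis.

We claim that $\Phi(a)\notin T$ for $a\neq0$. Suppose otherwise. Reflecting zeros of $p$ in the imaginary axis does not change $q$, so we may assume that $p$ has no zeros in $\operatorname{Re}z>0$. Then $b_j\ne0$ for solitons and breathers, and we set $e_j=-a_j/b_j$. Since $\Phi_j=-\bar e_{j^*}\bar b_{j^*}b_j$, the condition $\Phi\in T$ gives $e_j\ge0$ for solitons and $e_{j^*}=\bar e_j$ for breathers. For positons $|a_j|=|b_j|$, so $a_j+e_jb_j=0$ for some $|e_j|=1$. Hence $(1+\Gamma(w))a=0$ at the point $w_j=c_je_j$ of $\overline{\mathcal O}$, contradicting (ii).

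The polynomials $q$ with $\int_0^1q(ik)\,dk=1$ form a compact convex set. Its image under $\Phi$ is compact, convex and disjoint from $T$. A separating functional is nonpositive on $T$ and positive on this image, which is (6).

*(iii) implies (i).* Write $e_j=\xi_j/\eta_j$ and take the closure of the orbit in $(\mathbb{CP}^1)^n$. On it we can choose $\xi_j,\eta_j\ge0$ for solitons, conjugate coordinates for the two members of a breather, and $|\xi_j|=|\eta_j|$ for positons. Consider

$$
\hat\tau=\tau\prod_j\eta_j=\det\big(\operatorname{diag}(\eta)+\operatorname{diag}(\xi)\,\Gamma(c)\big).
$$

If $\hat\tau=0$, some $a\ne0$ has $(a_j,b_j)=h_j(\xi_j,-\eta_j)$ with $h_j\in\mathbb C$. Then $\Phi_j=-\bar h_{j^*}h_j\xi_j\eta_j$ for solitons and breathers, and $\Phi_j=0$ for positons. So $\Phi(a)\in T$, contradicting (6).

In each affine chart, with coordinates $u_j=e_j^{\pm1}$, we have $\partial_xu_j=\pm2\kappa_ju_j$ and $\partial_x^2\log\tau=\partial_x^2\log\hat\tau$. Thus $\mathcal J$ is a polynomial divided by $\hat\tau^2$. It is continuous on the compact closure, hence bounded. ∎

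### 3.2. Localized solutions

Suppose there are only solitons and breathers, and put $S_j=2\kappa_jc_jr_j$. Then

$$
2\Pi(a)=\sum_{j,k}\bar a_{j^*}\,\frac{S_j+\bar S_k}{\kappa_j+\bar\kappa_k}\,a_{k^*} .
\tag{7}
$$

By Pick's theorem [15], this matrix is positive semidefinite exactly when $S_j=S(\kappa_j)$ for a function $S$ holomorphic in $\operatorname{Re}z>0$ with $\operatorname{Re}S\ge0$. The Cauchy matrix $1/(\kappa_j+\bar\kappa_k)$ is positive definite. Applying the theorem to $S_j-\varepsilon$, we see that (7) is positive definite exactly when $S$ can be chosen with $\inf\operatorname{Re}S>0$.

Hence *the bounded localized solutions are exactly those with*

$$
c_j=\gamma_jS(\kappa_j),\qquad \operatorname{Re}\gamma_j\ge0\ \ \text{(solitons)},\qquad \gamma_{j^*}=-\bar\gamma_j\ \ \text{(breathers)},
\tag{8}
$$

*where $S$ is holomorphic in the right half-plane and $\inf\operatorname{Re}S>0$.*

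The choice $S=1$ already contains the real KdV solitons and the Miura images of the focusing mKdV solitons and breathers over the zero vacuum. The full set (8) is open in $\mathbb C^n$, so boundedness needs no reality condition. The vacuum enters only through the constants $c_j$.

For example, take one breather, $\kappa_{1,2}=\beta\pm i\alpha$. Then $S_1=c_1u$ and $S_2=-c_2\bar u$, and we may take $|u|=1$. The determinant of (7) is

$$
\frac{\operatorname{Re}S_1\operatorname{Re}S_2}{\beta^2}-\frac{|c_1-\bar c_2|^2}{4(\alpha^2+\beta^2)} .
$$

The maximum of $\operatorname{Re}S_1\operatorname{Re}S_2$ over $u$ is $\frac12\big(|c_1c_2|-\operatorname{Re}(c_1c_2)\big)$, and $u\to-u$ adjusts the sign of the diagonal. So this KdV solution is bounded in $(x,t)$ if and only if

$$
2\alpha^2\big(|c_1c_2|-\operatorname{Re}(c_1c_2)\big)>\beta^2\big(|c_1|-|c_2|\big)^2 .
$$

## 4. KdV amplitudes in terms of the spectrum

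### 4.1. Focusing mKdV

Let $\mathcal V=iv$ with $v$ real, so that $|\mathcal J^\pm|^2=v^4+v_x^2$. We call $v$ *finite-gap* if the equation $L_x=[U,L]$, with

$$
U=\begin{pmatrix}iv&s\\ s&-iv\end{pmatrix},\qquad L=\begin{pmatrix}iG&F-iH\\ F+iH&-iG\end{pmatrix},
$$

has a solution in real polynomials $F,G,H$ of the spectral parameter $s$ of the following form. The polynomial $F$ is monic of degree $\ell$, and $G,H$ have lower degree. Both $F$ and $H$ have the parity of $\ell$, and $G$ has the opposite parity. In components,

$$
F_x=2vH,\qquad G_x=2sH,\qquad H_x=2sG-2vF,
\tag{9}
$$

which gives $G=vs^{\ell-1}+\cdots$ and $H=\frac12v_xs^{\ell-2}+\cdots$.

The even polynomial $\Delta=F^2+H^2-G^2$ is conserved, and we allow it to have repeated roots. Let $\mu_l$ be its roots with positive real part, counted with multiplicity. (If there are none, then $v=0$.) Define the real numbers

$$
M=\sum_l\mu_l,\qquad m=\sum_l\mu_l^3,\qquad K=\frac{M^3-4m}{3M}.
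$$

**Result 2.** *At every point, $|v|\le M$ and*

$$
v_x^2\le(M^2-v^2)(v^2+K),\qquad\text{hence}\qquad|\mathcal J^\pm|^2\le M^2\max(M^2,K).
\tag{10}
$$

*Among solutions with a given $\Delta$, the supremum of $|\mathcal J^\pm|$ equals $M^2$ if and only if $K\le M^2$. For each pair $(M,K)$ with $K>M^2$, the bound $M\sqrt K$ is attained by a solution with $\ell=2$.*

The bound $|v|\le M$ is Wright's [11], proved there for simple roots by a study of critical points. Our argument is different and yields it along the way.

On the imaginary axis, $(-1)^\ell\Delta=|F|^2+|G|^2+|H|^2$. Imaginary roots of $\Delta$ therefore come from common factors $s$ or $s^2+k^2$ of $F,G,H$. We divide these out, which preserves (9). Put $D(s)=\prod_l(s+\mu_l)$ and

$$
W(s)=\frac1{D}\begin{pmatrix}F+G&-H\\ H&F-G\end{pmatrix},\qquad Y=2(1-W)(1+W)^{-1}.
$$

The matrix $W$ is holomorphic in $\operatorname{Re}s\ge0$, unitary on the imaginary axis, and equal to $1$ at infinity. By the maximum principle it is a contraction in the right half-plane. Hence $Y$ is rational, vanishes at infinity, and satisfies $Y+Y^\dagger\ge0$ for $\operatorname{Re}s>0$, with equality on the axis away from its poles.

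By the matrix Herglotz representation [16], whose rational case is Foster's theorem in circuit theory, any such function has the form

$$
Y=\sum_k\frac{R_k}{s-i\omega_k}=\frac{Y_0}s+\frac{iY_1}{s^2}-\frac{Y_2}{s^3}+\cdots,\qquad Y_j=\sum_k\omega_k^jR_k,
\tag{11}
$$

with real $\omega_k$ and Hermitian matrices $R_k\ge0$.

We compute these moments from $X=\log W$ near infinity. Its trace is

$$
\operatorname{tr}X=\sum_l\log\frac{s-\mu_l}{s+\mu_l}=-\frac{2M}s-\frac{2m}{3s^3}+O(s^{-5}).
$$

Its traceless part agrees with that of $DW/F$ up to $O(s^{-3})$. Therefore

$$
X=-\frac1s\begin{pmatrix}M-v&0\\0&M+v\end{pmatrix}+\frac{v_x}{2s^2}\begin{pmatrix}0&-1\\1&0\end{pmatrix}+O(s^{-3}).
$$

Since $Y=-2\tanh(X/2)=-X+X^3/12+O(s^{-5})$, we obtain

$$
Y_0=\operatorname{diag}(M-v,\,M+v),\qquad |(Y_1)_{12}|=\tfrac12|v_x|,
$$

$$
\operatorname{tr}Y_2=-\frac{2m}3+\frac{(M-v)^3+(M+v)^3}{12}=\frac M2(v^2+K).
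$$

The positivity of $Y_0$ gives $|v|\le M$. The Cauchy–Schwarz inequality applied to (11) gives

$$
\tfrac14v_x^2\le(M-v)(Y_2)_{22},\qquad \tfrac14v_x^2\le(M+v)(Y_2)_{11}.
$$

Multiplying these by $M+v$ and $M-v$, respectively, and adding proves the first inequality in (10). The second follows from $v^4+v_x^2\le M^2v^2+K(M^2-v^2)$.

For sharpness, start from $F+G=D$ and $H=0$ at $x=0$. These data have the given $\Delta$, and $v=M$, $v_x=0$, so $|\mathcal J^\pm|=M^2$. Equations (9) are a closed system for the coefficients. Its solution is global because $|F|,|G|,|H|\le|D|$ on the imaginary axis. This settles the case $K\le M^2$.

Conversely, consider any point where $v=M$; the case $v=-M$ is symmetric. There $(Y_0)_{11}=0$, so the first column of every $R_k$ vanishes. This forces $H=0$ and $F+G=D$. Write $D=s^\ell+Ms^{\ell-1}+D_2s^{\ell-2}+D_3s^{\ell-3}+\cdots$. The last equation in (9) and Newton's identity give

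$$
v_{xx}=4(D_3-MD_2)=\tfrac43(m-M^3)=-M(M^2+K).
$$

Consequently, at this point,

$$
\partial_x^2|\mathcal J^\pm|^2=2v_{xx}(v_{xx}+2M^3)=2M^2(K^2-M^4).
\tag{12}
$$

If $K>M^2$, the highest mKdV peak is thus a strict local *minimum* of $|\mathcal J^\pm|$, which exceeds $M^2$ nearby.

Finally, take $\ell=2$ and $\mu_{1,2}=(M\pm i\sqrt K)/2$, which reproduce the given $M$ and $K$. The data $G=0$, $F+iH=s^2-\mu_1^2$ give $|\mathcal J^\pm|=|v_x|=M\sqrt K$. ∎

### 4.2. Solitons over zero and nonzero vacua

In (2), take $\mathcal V_0=iv_0$ with $v_0\ge0$, only solitons and breathers, and *real data*, $\rho_{j^*}=-\bar\rho_j$. Then $w^-_{j^*}=\overline{w_j^+}$, so $p^-(z)=\overline{p^+(\bar z)}$ and $v=v_0+2\operatorname{Im}p_1^+$ is real. Put $\nu_j=(\kappa_j^2+v_0^2)^{1/2}$ with $\operatorname{Re}\nu_j>0$.

**Result 3.** *These solutions have no real poles and obey (10) with*

$$
M=v_0+2\sum_j\nu_j,\qquad m=v_0^3+2\sum_j\nu_j^3 .
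$$

*The supremum of $|\mathcal J^\pm|$ over all real data equals $M^2$ if and only if $m\ge-M^3/2$. This holds, in particular, when all $|\arg\nu_j|\le\pi/3$. The value $M^2$ is reached at*

$$
\rho_j=\frac{2i\kappa_j}{\epsilon_j\nu_j}.
\tag{13}
$$

To prove this, set $s^2=z^2+v_0^2$. By (5), the vector $\Psi=\big(\psi^+,(z-\mathcal V_0)\psi^-/s\big)$ solves $\Psi_x=U\Psi$, and so does its image under $z\to-z$. The symmetric product of the two solutions solves $L_x=[U,L]$, with

$$
F\mp iH=(-1)^ns\,p^\pm(z)p^\pm(-z),\qquad iG=\tfrac12\big(E(z)+E(-z)\big),
\tag{14}
$$

where $E(z)=(-1)^n(z+\mathcal V_0)p^+(z)p^-(-z)$. Then $F,G,H$ are real polynomials in $s$ of the required form, with $\ell=2n+1$.

The odd part of $E$ is monic and, by (4), vanishes at every $\kappa_j$. Hence

$$
\tfrac12\big(E(z)-E(-z)\big)=z\prod_j(z^2-\kappa_j^2).
\tag{15}
$$

Since $F^2+H^2=-E(z)E(-z)$, the square of (15) is $\Delta=(s^2-v_0^2)\prod_j(s^2-\nu_j^2)^2$. This gives $M$ and $m$. Result 2 now bounds $\mathcal J^\pm$ wherever $\tau(w^\pm)\neq0$. A zero of $\tau(w^\pm)$ would be a pole in $x$, so there is none.

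The condition $K\le M^2$ is $m\ge-M^3/2$. A breather with $|\arg\nu|\le\pi/3$ contributes $4\operatorname{Re}\nu$ to $M$ and $4\operatorname{Re}(\nu^3)\ge-\frac12(4\operatorname{Re}\nu)^3$ to $m$. Solitons and the vacuum contribute nonnegative terms. The sector condition is therefore sufficient.

It remains to reach $|v|=M$ with real data. Let $Q_e$ and $Q_o$ be the even and odd parts of $\prod_j(s+\nu_j)$, so that $Q_e(\nu_j)=Q_o(\nu_j)$. The expression

$$
p(z)=Q_e(s)+(v_0+iz)\,Q_o(s)/s
$$

is a polynomial of degree $n$ in $z$. Using $\nu_j^2=\kappa_j^2+v_0^2$, we find $p(-\kappa_j)=\nu_j^{-1}(v_0-i\kappa_j)\,p(\kappa_j)$. This is (4) for $w^+$ with the real data (13), so $p$ is proportional to $p^+$.

Its leading coefficients give $p_1^+=i\sum_j\nu_j$ for even $n$, and $p_1^+=-i(v_0+\sum_j\nu_j)$ for odd $n$. Hence $v=(-1)^nM$, and (10) gives $|\mathcal J^\pm|=M^2$. If $K>M^2$, eq. (12) shows that this value is exceeded nearby. ∎

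### 4.3. Breathers and rogue waves

For one breather over the zero vacuum, $\kappa_{1,2}=\beta\pm i\alpha$ with $\alpha,\beta>0$, we can find the amplitude on both sides of the threshold. Put $p^+=z^2+p_1z+p_2$ and $\delta=\alpha^2-\beta^2$. Eq. (15) says that

$$
|p_2|=\alpha^2+\beta^2,\qquad |p_1|^2=2y,\qquad y=\operatorname{Re}p_2-\delta\in[0,2\beta^2].
$$

Conversely, each such pair $(p_1,p_2)$ defines real data through (4), unless both roots of $p^+$ lie among $\pm\kappa_1,\pm\kappa_2$. These exceptions are finitely many and none is isolated, so they do not affect the supremum. All real data lie on a single orbit, which is covered by the $(x,t)$ plane.

From (14), $v_x=2\operatorname{Im}(p_1^2-2p_2)$, and so $\mathcal J^+=2p_1^2-4(p_2-\delta)$. Maximizing the modulus over $\arg p_1$ gives $4y+4\sqrt{4\alpha^2\beta^2-2\delta y}$, a concave function of $y$. Its maximum is

$$
\sup_{x,t}|\mathcal J^\pm|=\begin{cases}
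16\beta^2,&\alpha/\beta\le\sqrt3,\\[2pt]
2(\alpha^2+\beta^2)^2/(\alpha^2-\beta^2),&\sqrt3\le\alpha/\beta\le1+\sqrt2,\\[2pt]
8\alpha\beta,&\alpha/\beta\ge1+\sqrt2 .
\end{cases}
\tag{16}
$$

The breathers in figure 3 of [1] have real data and $\kappa_{1,2}=0.2\pm0.95i$. Over the zero vacuum, (16) gives the height $1.52$, well above $M^2=0.64$. Over $\mathcal V_0=i$ we have $\nu_1^2=0.1375+0.38i$, so $|\arg\nu_1|<\pi/4$. The real data again form one orbit, and Result 3 gives the height $(1+4\operatorname{Re}\nu_1)^2\approx9.50$.

The four-soliton waves $\mathcal J^-$ in figure 4 of [1] have $\kappa_1=0.1+0.1i$, $\kappa_{2,3}=0.3\pm0.9i$, $\kappa_4=0.91i$, initial values $\rho_j=i$, and $\mathcal V_0=0$ or $1$. Since $\kappa_1$ is unpaired, they are unbounded on their orbits. In fact, *they have infinitely many poles in the real $(x,t)$ plane itself*.

Because $\kappa_1^2$ is not real, $\zeta=\log w_1$ is a real-affine bijection from that plane onto $\mathbb C$. Consider the discs $|\zeta-(2k+1)\pi i|\le4$. Along one direction of the integer $k$ we have $t\to+\infty$ on these discs, with $\operatorname{Re}\zeta$ bounded. The dispersion relation gives

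$$
\frac{\log|w_{2,3}|}{0.6}=\frac{\operatorname{Re}\zeta}{0.2}-2.32\,t+\text{const},
$$

so $w_2,w_3\to0$ uniformly on the discs. Write $\tau=\tau_0+w_1\tau_1$, where $\tau_0=1+w_4+o(1)$ and $\tau_1=1+A_{14}w_4+o(1)$. For both vacua $|w_4|<3/4$ and $|A_{14}|<1$, so eventually $|\tau_{0}-1|$ and $|\tau_1-1|$ are less than $4/5$. Since $2\log5<4$, the continuous map

$$
\zeta\mapsto(2k+1)\pi i+\log\tau_0-\log\tau_1
$$

sends each such disc into itself. By Brouwer's theorem it has a fixed point, which is a zero of $\tau$.

## 5. Conclusion

We have characterized the complex $n$-solitons with distinct $\kappa_j^2$ that stay bounded under the KdV hierarchy, and parametrized the localized ones by (8). For the focusing mKdV reduction, inequality (10) gives the best amplitude bound in terms of $M$ and $K$. It also gives the exact maximum for every spectrum with $K\le M^2$.

Two questions remain. For a single flow with fixed initial positions, condition (iii) is sufficient for boundedness, but we have shown it to be necessary only when the $(x,t)$ plane covers the orbit. For $K>M^2$ the maximum lies in $(M^2,M\sqrt K]$, and we have evaluated it only for $\ell=2$ and for the breather (16).
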